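\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Rad}{\mathbf{R}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Gluck's problem for arbitrary finite groups]{\bf The sharp bound in Gluck's problem for arbitrary finite groups}
\author{Claude}
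\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $b(G)$ for the largest degree of an irreducible complex character of a finite group $G$, and $\Fit(G)$ for its Fitting subgroup. We prove that $|G:\Fit(G)|\le b(G)^3$ for every finite group $G$. This answers a question of Cossey, Halasi, Mar\'oti and Nguyen. Both the exponent and the constant are best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Much of the structure of a finite group $G$ is controlled by the degrees of its irreducible characters, and a good part of this control comes from the largest degree $b(G)$ alone. For example, when Tong-Viet \cite{TV} recognizes the simple exceptional groups of Lie type from their degree sets, he excludes a noncentral abelian chief factor by showing that it would make $b(G)$ too large. His argument compares $b(G)$ with the number of conjugacy classes. Here we ask how large $b(G)$ is forced to be when $G$ is an arbitrary finite group.

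The classical form of this question is due to Gluck \cite{Glu}. He showed that $|G:\Fit(G)|$ is at most a fixed power of $b(G)$, and he conjectured that the exponent $2$ suffices for solvable groups. For those groups, Moret\'o and Wolf \cite{MW} reached the exponent $3$, and a proof of the conjecture has recently been given by Zhang \cite{Zha}.

For arbitrary groups the exponent must be at least $3$. Indeed, if $G=\SL_2(q)$ with $q\ge4$ even, then $|G|=q(q^2-1)$ and $b(G)=q+1$, so $|G:\Fit(G)|/b(G)^3$ tends to $1$ as $q$ grows. Using work of Guralnick and Robinson \cite{GR} on the commuting probability, Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN} proved that $|G:\Fit(G)|\le b(G)^4$. They also bounded the product of the orders of the nonabelian composition factors by $b(G)^3$, and they asked whether $b(G)^3$ bounds the whole index $|G:\Fit(G)|$. To our knowledge, $4$ has remained the best exponent for all finite groups. We answer their question.

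\begin{theorem}\label{th:main}
If $G$ is a finite group, then $|G:\Fit(G)|\le b(G)^3$.
\end{theorem}

The inequality $b(G)\ge b(N)b(G/N)$ fails in general for $N\unlhd G$, so the theorem does not split into a statement about the solvable radical and a statement about the quotient. We prove a relative result instead, with no hypothesis on the normal subgroup or on its character.

\begin{theorem}\label{th:rel}
Let $N$ be a normal subgroup of a finite group $G$ such that $G/N$ has trivial solvable radical. Then above every $\theta\in\Irr(N)$ there is some $\chi\in\Irr(G)$ with
\[
\chi(1)\ge\theta(1)\,|G:N|^{1/3}.
\]
In particular, $b(G)\ge b(N)\,|G:N|^{1/3}$.
\end{theorem}

Theorem \ref{th:main} follows from this and the bound of Moret\'o and Wolf. Zhang's theorem, which is used nowhere else in the paper, gives two refinements. Each of them becomes Gluck's conjectured inequality when $G$ is solvable.

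\begin{theorem}\label{th:mixed}
Let $G$ be a finite group with solvable radical $R$. Then
\begin{enumerate}[$(i)$]
\item $b(G)\ge |G:R|^{1/3}\,|R:\Fit(G)|^{1/2}$;
\item $|G:\Fit(G)|\le b(G)^2\prod_S 3k(S)|\Out(S)|$, where $k(S)$ is the class number of $S$ and $S$ runs over the nonabelian composition factors of $G$, with multiplicity.
\end{enumerate}
\end{theorem}

These results measure the growth of $b$ from a normal subgroup to the whole group. They do not settle \cite[Problem~2.6]{TV}, which concerns its growth from a quotient.

\medskip
The proof of Theorem \ref{th:rel} relies on the classification of finite simple groups and has four steps.

\smallskip
{\bf Step 1:} Reduce to the case where $G/N$ has a unique minimal normal subgroup $M/N\cong S^n$, with $S$ simple, and $G/M$ is solvable.

\smallskip
{\bf Step 2:} Prove the theorem when $S$ lies outside an explicit list $\EE$.

\smallskip
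{\bf Step 3:} For $S\in\EE$, account for the simple factors of $M/N$ that move $\theta$.

\smallskip
{\bf Step 4:} For $S\in\EE$, account for the simple factors that fix $\theta$.

\smallskip
Steps 2 and 3 count conjugacy classes, in the spirit of \cite{CHMN} and \cite{TV}. Counting is not enough in Step 4, because for $S=\LL_2(q)$ there is almost no room to absorb the index $|G:M|$. There we build fifteen characters from two characters of each factor, and show that the geometric mean of the resulting lower bounds is large enough. The fifteen choices come from Seress's theorem \cite{Ser} on distinguishing partitions, whose use for character degree bounds goes back to the solvable case \cite{MW}.

Section \ref{sec2} contains the general lemmas, and Section \ref{sec3} the facts about simple groups. Steps 1--4 occupy Sections \ref{sec4}--\ref{sec7}, and the three theorems are deduced at the end of Section \ref{sec7}.

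\begin{notation}
All groups are finite. We write $\Rad(X)$ for the solvable radical of $X$, $k(X)$ for its class number, and $c(X)=|X|k(X)$ for the number of ordered pairs of commuting elements of $X$. For $N\unlhd G$ and $\theta\in\Irr(N)$, the set of irreducible characters of $G$ above $\theta$ is $\Irr(G|\theta)$, and
\[
\beta(G|\theta)=\max\{\chi(1)/\theta(1):\chi\in\Irr(G|\theta)\}.
\]
Simple groups are named as in \cite{ATLAS}, with $\LL_n^+=\LL_n$ and $\LL_n^-=\UU_n$. Throughout, $q=p^f$ with $p$ prime. Orders, outer automorphism groups and Schur multipliers of simple groups are taken from \cite[Chapter~5]{KL}.
\end{notation}

\section{Preliminaries}\label{sec2}

\begin{lemma}\label{lem:k}
Let $X$ be a group.
\begin{enumerate}[$(i)$]
\item If $Y\le X$, then $c(Y)\le c(X)$.
\item If $Y\unlhd X$, then $k(X)\le k(Y)k(X/Y)$, and so $c(X)\le c(Y)c(X/Y)$.
\item If $Y$ is a section of $X$, then $|X|/k(X)\ge |Y|/k(Y)$.
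\item If $Y\unlhd X$ and $\theta\in\Irr(Y)$, then $\beta(X|\theta)^2\ge |X:Y|/k(X/Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is clear, and $(ii)$ and $(iii)$ are in \cite{Gal}. For $(iv)$, let $I$ be the inertia group of $\theta$. By \cite{Gal}, $|\Irr(I|\theta)|\le k(I/Y)$. The numbers $(\psi(1)/\theta(1))^2$, for $\psi\in\Irr(I|\theta)$, add up to $|I:Y|$. The Clifford correspondence and $(i)$ now give
\[
\beta(X|\theta)^2\ge |X:I|^2\,\frac{|I:Y|}{k(I/Y)}=\frac{|X:Y|^2}{c(I/Y)}\ge\frac{|X:Y|^2}{c(X/Y)}.\qedhere
\]
\end{proof}

We need two results on solvable permutation groups.

\begin{lemma}\label{lem:perm}
Let $T$ be a solvable permutation group on a set $\Omega$ of size $n$.
\begin{enumerate}[$(i)$]
\item \emph{(Dixon \cite{Dix})} If $n\ge1$, then $|T|\le 24^{(n-1)/3}$. In particular, $|T|\le3^n$.
\item \emph{(Seress \cite{Ser})} The set $\Omega$ is a disjoint union of five subsets, possibly empty, such that only the identity of $T$ stabilizes each of them.
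\end{enumerate}
\end{lemma}

We use part $(ii)$ in the following balanced form. Here $T_X$ is the setwise stabilizer of $X\subseteq\Omega$.

\begin{lemma}\label{lem:15}
Let $T$ be a solvable permutation group on $\Omega$. There is a list $\mathcal X$ of fifteen subsets of $\Omega$, with repetitions allowed, such that every point lies in exactly five of them and
\[
\prod_{X\in\mathcal X}|T:T_X|\ge|T|^5.
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$, $j\in\mathbb Z/5\mathbb Z$, be the subsets in Lemma \ref{lem:perm}$(ii)$. For each $j$, put the three sets
\[
\Delta_{j+1}\cup\Delta_{j+4},\qquad \Delta_{j+2}\cup\Delta_{j+4},\qquad \Delta_{j+3}
\]
into $\mathcal X$. Each $\Delta_i$ is used five times in all. For fixed $j$, every $\Delta_i$ is a Boolean combination of these three sets. Hence their three stabilizers intersect trivially, and the product of the three indices is at least $|T|$.
\end{proof}

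\section{Class numbers and character degrees of simple groups}\label{sec3}

Let $\EE$ consist of the simple groups
\begin{equation}\label{eq:list}
\LL_2(q)\ (q\ge4),\quad \LL_3^\epsilon(q)\ (q\ge3),\quad \Alt_7,\quad \Alt_8,\quad \MM_{11},\quad \UU_4(2).
\end{equation}
It contains $\Alt_5\cong\LL_2(4)\cong\LL_2(5)$, $\Alt_6\cong\LL_2(9)$ and $\LL_3(2)\cong\LL_2(7)$. Outside $\EE$, class numbers are small.

\begin{lemma}\label{lem:large}
Let $S\notin\EE$ be a nonabelian simple group and let $S\le A\le\Aut(S)$. Then $|A|\ge9k(A)^3$.
\end{lemma}

\begin{proof}
As $k(A)\le k(S)|A:S|$, it is enough to have
\begin{equation}\label{eq:suff}
|S|\ge 9k(S)^3|\Out(S)|^2.
\end{equation}

Suppose first that $S$ is of Lie type and is not the Tits group. Table \ref{Tab1} gives upper bounds for $k(S)$. The bound for $\LL_4^\epsilon(q)$ comes from the class numbers of $\SL_4(q)$ and $\mathrm{SU}_4(q)$ in \cite{Mac}, and the bound for $\Sym_4(q)$ from that of $\mathrm{Sp}_4(q)$ in \cite{Lub}. The others are from \cite{FG}. In the last entry, $r$ is the rank of the ambient algebraic group.

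\begin{table}[h]
\caption{Upper bounds for class numbers}\label{Tab1}
\begin{tabular}{ll|ll}
\hline
$S$ & $k(S)\le$ & $S$ & $k(S)\le$\\ \hline
$\LL_4^\epsilon(q)$ & $q^3+q^2+6q+17$ & ${}^2\mathrm B_2(q)$ & $q+3$\\
$\LL_n^\epsilon(q)$, $n\ge5$ & $8.26\,q^{n-1}$ & ${}^2\mathrm G_2(q)$ & $q+8$\\
$\Sym_4(q)$ & $q^2+5q+10$ & ${}^2\mathrm F_4(q)$ & $q^2+4q+17$\\
$\mathrm G_2(q)$ & $q^2+2q+9$ & all others & $27.2\,q^r$\\ \hline
\end{tabular}
\end{table}

Substituting these bounds and the order formulas gives \eqref{eq:suff}, unless $S$ is $\UU_4(3)$, $\Sym_4(4)$, ${}^2\mathrm B_2(8)$ or a group in Table \ref{Tab2}. The closest cases are $\LL_4(5)$, $\UU_5(4)$ and $\UU_6(2)$, where the left side exceeds the resulting bound for the right side by a factor between $1.5$ and $1.7$. For the groups in Table \ref{Tab2}, the exact class numbers \cite{ATLAS} give \eqref{eq:suff}.

\begin{table}[h]
\caption{Some exact class numbers}\label{Tab2}
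\begin{tabular}{lr|lr|lr|lr|lr}
\hline
$S$&$k$&$S$&$k$&$S$&$k$&$S$&$k$&$S$&$k$\\ \hline
$\LL_4(3)$&29&$\Sym_4(5)$&34&$\OO_7(3)$&58&$\OO_8^+(3)$&114&$\Alt_{10}$&24\\
$\LL_5(2)$&27&$\Sym_6(2)$&30&$\OO_8^+(2)$&53&${}^3\mathrm D_4(2)$&35&$\Alt_{11}$&31\\
$\UU_5(2)$&47&$\Sym_6(3)$&74&$\OO_8^-(2)$&39&${}^2\mathrm F_4(2)'$&22&$\Alt_{12}$&43\\ \hline
\end{tabular}
\end{table}

By \cite{ATLAS}, \eqref{eq:suff} also holds for all sporadic groups other than $\MM_{11}$ and $\MM_{12}$. A permutation group of degree $n\ge4$ has at most $5^{(n-1)/3}$ classes \cite{GM}. This settles $S=\Alt_n$ for $n\ge13$, since then $n!/2\ge9\cdot5^{n-1}$.

Five groups remain. For $S=\Alt_9$, $\MM_{12}$, ${}^2\mathrm B_2(8)$ and $\Sym_4(4)$, the pairs $(|A|,k(A))$ are, in this order,
\begin{gather*}
(181440,18),\ (362880,30);\qquad (95040,15),\ (190080,21);\\
(29120,11),\ (87360,17);\qquad (979200,27),\ (1958400,30),\ (3916800,30).
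\end{gather*}
Each satisfies the required inequality. Finally, $S=\UU_4(3)$ has order $3265920$ and $20$ classes, and $\Out(S)$ is dihedral of order $8$. If $|A:S|\le4$, we use $|S|\ge9\cdot20^3\cdot4^2$. If $|A:S|=8$, then $k(A)\le20\cdot5$ and $|A|>9\cdot100^3$.
\end{proof}

For $S\in\EE$ we need a similar estimate for proper subgroups. Put
\[
\gamma(S)=\frac{|S|^2}{(3|\Aut(S)|)^{2/3}}.
\]

\begin{lemma}\label{lem:proper}
Let $S\in\EE$. Then $|S|\le\gamma(S)$, and $c(Y)\le\gamma(S)$ for every proper subgroup $Y$ of $S$.
\end{lemma}

\begin{proof}
For a real number $x>0$, the inequality $x|S|\le\gamma(S)$ is equivalent to
\begin{equation}\label{eq:x}
|S|\ge9x^3|\Out(S)|^2.
\end{equation}
This holds with $x=1$ for all groups in \eqref{eq:list}, which is the first assertion. For the second, Lemma \ref{lem:k}$(i)$ allows us to assume that $Y$ is maximal.

\smallskip
{\bf Case} $S=\LL_2(q)$, $q\ge7$, $q\ne9$. Here $|S:Y|\ge q$, and the centralizer of a nontrivial element has order at most $q+1$. Hence $c(Y)\le(q+2)|Y|\le\frac97|S|$. Since $|S|\ge20|\Out(S)|^2$, inequality \eqref{eq:x} holds with $x=9/7$.

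\smallskip
{\bf Case} $S=\LL_3^\epsilon(q)$, $q\ge5$. By the theorem of Liebeck and Saxl \cite{LS} on fixed point ratios, $|g^S\cap Y|/|g^S|\le4/(3q)$ for all $1\ne g\in S$. In particular, $|Y|/|S|\le4/(3q)$. Summing $|C_Y(g)|$ over $g\in Y$, one class of $S$ at a time, we get
\[
c(Y)\le\frac{4k(S)}{3q}\,|S|.
\]
Let $d=(3,q-\epsilon)$. By \cite{SF}, $k(S)\le(q^2+q+12)/d$, so $c(Y)\le x|S|$ with $x=7q/(3d)$. Now $|S|\ge0.95q^8/d$ and $|\Out(S)|=2df\le dq$. Thus \eqref{eq:x} follows from $0.95q^3\ge9(7/3)^3$, which is true for $q\ge5$.

\smallskip
{\bf The remaining groups} are the ten in Table \ref{Tab3}. There $t\ge(3|\Aut(S)|)^{1/3}$, so it suffices to show that $|S|/c(Y)^{1/2}\ge t$. By Lemma \ref{lem:k}$(iii)$,
\[
|S|/c(Y)^{1/2}\ge|S:Y|\,(|X|/k(X))^{1/2}
\]
for every section $X$ of $Y$. If $|S:Y|\ge t$, take $X=1$. The table lists all smaller indices of maximal subgroups \cite{ATLAS}, each with a suitable section. The class numbers of
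\[
\Sym_3,\quad \mathrm D_{10},\quad \Alt_4,\quad 3^2{:}4,\quad 3^2{:}\mathrm Q_8,\quad \Alt_5,\quad \LL_2(7),\quad \Alt_6,\quad 2^4{:}\SL_2(4)
\]
are $3,4,4,6,6,5,6,7,9$, respectively, and the inequality holds in each case.
\end{proof}

\begin{table}[h]
\caption{Maximal subgroups of small index}\label{Tab3}
\begin{tabular}{lrrl}
\hline
$S$&$|\Aut(S)|$&$t$&$(|S:Y|,X)$\\ \hline
$\Alt_5$&120&8&$(5,\Alt_4)$, $(6,\mathrm D_{10})$\\
$\Alt_6$&1440&17&$(6,\Alt_5)$, $(10,3^2{:}4)$, $(15,\Alt_4)$\\
$\Alt_7$&5040&25&$(7,\Alt_6)$, $(15,\Alt_4)$, $(21,\Alt_4)$\\
$\Alt_8$&40320&50&$(8,\Alt_6)$, $(15,\LL_2(7))$, $(28,\Alt_5)$, $(35,\Alt_4)$\\
$\MM_{11}$&7920&29&$(11,\Alt_5)$, $(12,\Alt_5)$\\
$\LL_3(3)$&11232&33&$(13,3^2{:}\mathrm Q_8)$\\
$\UU_3(3)$&12096&34&$(28,\Sym_3)$\\
$\LL_3(4)$&241920&90&$(21,2^4{:}\SL_2(4))$, $(56,\Alt_4)$\\
$\UU_3(4)$&249600&91&$(65,\Alt_4)$\\
$\UU_4(2)$&51840&54&$(27,\Alt_5)$, $(36,\Alt_4)$, $(40,\Alt_4)$, $(45,\Alt_4)$\\ \hline
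\end{tabular}
\end{table}

The last lemma of this section supplies the two characters used in Step 4. For a quasisimple group $L$ with $S=L/Z(L)$, let $\Out_0(L)\le\Out(S)$ be the group of outer automorphisms of $L$ that centralize $Z(L)$. For $O\le\Out_0(L)$ and $\chi\in\Irr(L)$, let $O_\chi$ be the stabilizer of $\chi$, and put
\[
e_O(\chi)=\chi(1)\,|O:O_\chi|.
\]

\begin{lemma}\label{lem:two}
Let $L$ be a quasisimple group with cyclic center and with $S=L/Z(L)\in\EE$. There is an integer $a(L)$, depending only on the isomorphism type of $L$, with the following property. For every faithful $\omega\in\Irr(Z(L))$ and every $O\le\Out_0(L)$, there are $\psi,\mu\in\Irr(L|\omega)$ such that $\mu(1)=a(L)\ne\psi(1)$ and
\begin{equation}\label{eq:two}
e_O(\psi)^2\,e_O(\mu)\ge|S|\,|O|.
\end{equation}
\end{lemma}

\begin{proof}
Observe that \eqref{eq:two} holds for all $O$ as soon as
\begin{equation}\label{eq:easy}
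\psi(1)^2\mu(1)\ge|\Aut(S)|.
\end{equation}

\smallskip
{\bf Case} $L=\SL_2(q)$ or $\LL_2(q)$, with $L\not\cong\Alt_5,\Alt_6$. Let $d=(2,q-1)$. Take a faithful linear character of each of the two cyclic maximal tori of $\SL_2(q)$, and square both if $q$ is odd and $\omega$ is trivial. In either torus, the character $\lambda$ so obtained has the required value on the center, and its order exceeds $p^{f-1}+1$. Hence $\lambda^2\ne1$, and $\lambda^{p^j}\ne\lambda^{\pm1}$ for $0<j<f$. The corresponding characters $\psi,\mu\in\Irr(L|\omega)$ have degrees $q+1$ and $q-1$. The stabilizer of each in $\Out(S)$ is the group of diagonal automorphisms, of order $d$. So $|O:O_\mu|\ge|O|/d$, and
\[
e_O(\psi)^2e_O(\mu)\ge(q+1)^2(q-1)|O|/d>|S||O|.
\]

\smallskip
{\bf Case} $L=\Alt_5$. Take $\mu(1)=5$. If $O=1$, take $\psi(1)=4$, so that the left side of \eqref{eq:two} is $80\ge60$. If $|O|=2$, take $\psi(1)=3$. Then $e_O(\psi)=6$, and the left side is $180\ge120$.

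\smallskip
{\bf Case} $L=\Alt_6$. Take $\mu(1)=10$, and let $D=\mathrm{PGL}_2(9)/S$. If $O\le D$, take $\psi(1)=9$ and note that $810\ge720$. Otherwise take $\psi(1)=8$. The stabilizer of this character is $D$, so $e_O(\psi)=16$, and $2560\ge1440$.

\smallskip
{\bf Case} $L=6.\Alt_6$. The group $\Sym_6$ inverts the center, so $|O|\le2$. Take $\psi(1)=12$ and $\mu(1)=6$, and note that $864\ge720$.

\smallskip
{\bf Case} $S=\LL_3^\epsilon(q)$, with $q\ge5$ if $\epsilon=+$. Here $L$ is a central quotient of $\SL_3^\epsilon(q)$, whose center has order $d=(3,q-\epsilon)$. This group has cyclic maximal tori of orders $q^2-1$ and $q^2+\epsilon q+1$. Their Weyl groups have orders $2$ and $3$, and are generated by the map $x\mapsto x^{\epsilon q}$. The numbers of linear characters not in general position are therefore $q-\epsilon$ and $d$. A character of the center has $(q^2-1)/d$ and $(q^2+\epsilon q+1)/d$ extensions to the two tori, and these numbers are larger. So in each torus some extension is in general position.

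By \cite[Chapter~7]{Car}, the associated Deligne--Lusztig characters give members of $\Irr(L|\omega)$ of the distinct degrees $q^3-\epsilon$ and $(q-\epsilon)(q^2-1)$. Let $\psi$ have the larger degree and $\mu$ the smaller. As $|\Aut(S)|=2fq^3(q^2-1)(q^3-\epsilon)$, inequality \eqref{eq:easy} reads
\[
(q-\epsilon)\psi(1)\ge2fq^3.
\]
If $\epsilon=-$, this holds because $\psi(1)>q^3$ and $q+1\ge2f$. If $\epsilon=+$, it holds because $\psi(1)=q^3-1$ and $q-1\ge2f+1$.

\smallskip
{\bf The remaining groups} $L$ appear in Table \ref{Tab4}, each with two faithful degrees from \cite{ATLAS} that satisfy \eqref{eq:easy}. The faithful characters of $Z(L)$ are Galois conjugate, so these degrees occur above every $\omega$.
\end{proof}

\begin{table}[h]
\caption{Faithful degrees of some quasisimple groups}\label{Tab4}
\begin{tabular}{lrr|lrr|lrr}
\hline
$L$&$\psi(1)$&$\mu(1)$&$L$&$\psi(1)$&$\mu(1)$&$L$&$\psi(1)$&$\mu(1)$\\ \hline
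$3.\Alt_6$&15&9&$\MM_{11}$&55&45&$3.\LL_3(4)$&84&63\\
$\Alt_7$&35&21&$\LL_3(3)$&39&27&$4_1.\LL_3(4)$&80&64\\
$2.\Alt_7$&36&20&$\UU_4(2)$&81&64&$4_2.\LL_3(4)$&80&64\\
$3.\Alt_7$&24&21&$2.\UU_4(2)$&80&64&$6.\LL_3(4)$&90&60\\
$6.\Alt_7$&36&24&$\LL_3(4)$&64&63&$12_1.\LL_3(4)$&120&48\\
$\Alt_8$&70&64&$2.\LL_3(4)$&90&70&$12_2.\LL_3(4)$&84&60\\
$2.\Alt_8$&64&56&&&&&&\\ \hline
\end{tabular}
\end{table}

\section{Verifying Step 1: reduction to one nonabelian chief factor}\label{sec4}

Call a group $Q$ \emph{basic} if it has a nonabelian minimal normal subgroup $E$ such that $C_Q(E)=1$ and $Q/E$ is solvable.

\begin{prop}\label{prop:step1}
Every group $Q$ with $\Rad(Q)=1$ has a subnormal series whose factors are basic.
\end{prop}

\begin{proof}
We use induction on $|Q|$ and assume that $Q\ne1$. Normal subgroups of $Q$ have trivial solvable radical. So we are done if there is a normal subgroup $P$ with $1<P<Q$ and $\Rad(Q/P)=1$. Suppose there is none, and let $E$ be a minimal normal subgroup of $Q$. The group $Q/C_Q(E)$ is nontrivial and has trivial solvable radical, whence $C_Q(E)=1$. Defining $P$ by $P/E=\Rad(Q/E)$, we find in the same way that $P=Q$. Thus $Q$ itself is basic.
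\end{proof}

Now let $G,N,\theta$ be as in Theorem \ref{th:rel}, and choose $N=G_0\unlhd G_1\unlhd\cdots\unlhd G_s=G$ with basic factors. Put $\theta_0=\theta$, and let $\theta_j\in\Irr(G_j|\theta_{j-1})$ have the largest possible degree. Then
\begin{equation}\label{eq:chain}
\beta(G|\theta)\ge\prod_{j=1}^s\beta(G_j|\theta_{j-1}).
\end{equation}
It is therefore enough to prove Theorem \ref{th:rel} when $G/N$ is basic.

In Steps 2--4 we make this assumption. We write $M/N=S_1\times\cdots\times S_n$ for the minimal normal subgroup of $G/N$, where each $S_i$ is isomorphic to the simple group $S$.

\section{Verifying Step 2: the simple group is not in $\EE$}\label{sec5}

\begin{prop}\label{prop:step2}
If $S\notin\EE$, then $\beta(G|\theta)^3\ge|G:N|$.
\end{prop}

\begin{proof}
Let $B$ be the kernel of the action of $G$ on $\{S_1,\dots,S_n\}$. As $G/B$ is solvable, $|G:B|\le3^n$ by Lemma \ref{lem:perm}$(i)$. The centralizers in $B/N$ of the subgroups $S_1\times\cdots\times S_i$, $0\le i\le n$, form a normal series from $B/N$ to $1$. Its factors $A_i$ satisfy $S\le A_i\le\Aut(S)$. By Lemma \ref{lem:large}, $|A_i|/k(A_i)\ge(3|A_i|)^{2/3}$. Parts $(ii)$ and $(iv)$ of Lemma \ref{lem:k} now give
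\[
\beta(G|\theta)^3\ge\beta(B|\theta)^3\ge\prod_{i=1}^n\Big(\frac{|A_i|}{k(A_i)}\Big)^{3/2}\ge3^n|B:N|\ge|G:N|.\qedhere
\]
\end{proof}

\section{Verifying Step 3: the factors that move $\theta$}\label{sec6}

From now on $S\in\EE$. Let $H$ be the inertia group of $\theta$ in $G$, and let $K=H\cap M$. Number the factors so that $S_i\le H/N$ exactly when $i\le t$, and put $m=n-t$. Either of $t$ and $m$ may be zero. Then
\[
K/N=S_1\times\cdots\times S_t\times Y,
\]
where $Y$ is a subgroup of $S_{t+1}\times\cdots\times S_n$ containing none of these $m$ factors. The next result applies to it.

\begin{prop}\label{prop:step3}
Let $S\in\EE$, and let $Y\le S^m$ contain none of the $m$ simple direct factors. Then
\[
\Big(\frac{|S|^m}{c(Y)^{1/2}}\Big)^3\ge(3|\Aut(S)|)^m.
\]
\end{prop}

\begin{proof}
The assertion is that $c(Y)\le\gamma(S)^m$. We use induction on $m$, the case $m=0$ being trivial. Suppose that the projection of $Y$ to some factor is not surjective. Its image $Y_1$ satisfies $c(Y_1)\le\gamma(S)$ by Lemma \ref{lem:proper}. Its kernel $Y_0$ satisfies $c(Y_0)\le\gamma(S)^{m-1}$ by induction. Lemma \ref{lem:k}$(ii)$ finishes this case.

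Otherwise $Y$ is a subdirect product. It is then a direct product of full diagonal subgroups whose supports partition the set of factors. By hypothesis each support has at least two members, so $|Y|\le|S|^{m/2}$. Using Lemma \ref{lem:proper} again, we get $c(Y)\le|Y|^2\le|S|^m\le\gamma(S)^m$.
\end{proof}

\section{Verifying Step 4: the factors that fix $\theta$}\label{sec7}

We keep the notation of Section \ref{sec6}.

\begin{prop}\label{prop:step4}
If $S\in\EE$, then $\beta(G|\theta)^3\ge|G:N|$.
\end{prop}

\begin{proof}
(1) \emph{The index $|H:K|$.} The group $H/K\cong HM/M$ is solvable, and it permutes $S_1,\dots,S_t$. Let $T$ be the induced permutation group on $\Omega=\{1,\dots,t\}$, and let $B_0\unlhd H$ be the kernel of this action. For $1\le i\le t$, let $B_i$ consist of the elements of $B_0$ that induce inner automorphisms on $S_1,\dots,S_i$. Then $O_i=B_{i-1}/B_i$ embeds in $\Out(S_i)$.

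Since $M/N$ has trivial centralizer in $G/N$, an element of $H$ that induces an inner automorphism on $M/N$ lies in $K$. Hence $B_t/K$ embeds in $\Out(S^m)=\Out(S)\wr\Sym_m$. As it is solvable, Lemma \ref{lem:perm}$(i)$ yields
\begin{equation}\label{eq:index}
|H:K|\le|T|\,(3|\Out(S)|)^m\prod_{i=1}^t|O_i|.
\end{equation}

\smallskip
(2) \emph{A central product.} We claim that
\begin{equation}\label{eq:claim}
\beta(H|\theta)^3\ge\Big(\frac{|Y|}{k(Y)}\Big)^{3/2}|T|\prod_{i=1}^t|S||O_i|.
\end{equation}
Both sides are unchanged when $(H,N,\theta)$ is replaced by an isomorphic character triple. By \cite[Theorem~11.28]{Isa}, we may assume in proving \eqref{eq:claim} that $N\le Z(H)$ and that $\theta$ is linear and faithful.

For $i\in\Omega$, let $L_i$ be the derived subgroup of the preimage of $S_i$ in $K$. It is quasisimple, its center $L_i\cap N$ is cyclic, and the restriction $\omega_i$ of $\theta$ to this center is faithful. Conjugation identifies $O_i$ with a subgroup of $\Out_0(L_i)$. Let $K_0$ be the preimage of $Y$. Any two of the groups $K_0,L_1,\dots,L_t$ commute modulo the central subgroup $N$. Since each $L_i$ is perfect, they commute by the three subgroups lemma. So $K$ is their central product.

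By Lemma \ref{lem:k}$(iv)$, there is $\eta\in\Irr(K_0|\theta)$ with $\eta(1)^2\ge|Y|/k(Y)$. Choose $\psi_i,\mu_i\in\Irr(L_i|\omega_i)$ as in Lemma \ref{lem:two}, applied with $O=O_i$. For $X\subseteq\Omega$, put
\[
\chi_{X,i}=\begin{cases}\mu_i&\text{if }i\in X,\\ \psi_i&\text{if }i\notin X.\end{cases}
\]
The character $\eta\times\chi_{X,1}\times\cdots\times\chi_{X,t}$ descends to a character $\varphi_X\in\Irr(K|\theta)$.

\smallskip
(3) \emph{The inertia group $H_X$ of $\varphi_X$ in $H$.} The restriction of $\varphi_X$ to $L_i$ is a multiple of $\chi_{X,i}$. If $h\in H_X$ conjugates $L_i$ to $L_j$, it therefore carries $\chi_{X,i}$ to $\chi_{X,j}$, and also $a(L_i)=a(L_j)$. But $X$ is precisely the set of those $i$ with $\chi_{X,i}(1)=a(L_i)$. So the image of $H_X$ in $T$ lies in $T_X$. Moreover, the image of $H_X\cap B_{i-1}$ in $O_i$ fixes $\chi_{X,i}$. Hence
\[
|H:H_X|\ge|T:T_X|\prod_{i=1}^t|O_i:(O_i)_{\chi_{X,i}}|.
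\]
Every irreducible character of $H$ above $\varphi_X$ has degree at least $|H:H_X|\varphi_X(1)$. It follows that
\begin{equation}\label{eq:one}
\beta(H|\theta)\ge\eta(1)\,|T:T_X|\prod_{i\in X}e_{O_i}(\mu_i)\prod_{i\in\Omega\setminus X}e_{O_i}(\psi_i).
\end{equation}

\smallskip
(4) \emph{Averaging.} Multiply the inequalities \eqref{eq:one} over the fifteen sets $X$ of Lemma \ref{lem:15}. Each $i$ lies in five of these sets and outside the other ten, so
\[
\beta(H|\theta)^{15}\ge\eta(1)^{15}\,|T|^5\prod_{i=1}^t\big(e_{O_i}(\psi_i)^2e_{O_i}(\mu_i)\big)^5.
\]
Taking fifth roots and using \eqref{eq:two}, we obtain \eqref{eq:claim}.

\smallskip
(5) \emph{Return to $G$.} The Clifford correspondence gives $\beta(G|\theta)=|G:H|\beta(H|\theta)$. Also
\[
|G:H|=|G:HM|\,|M:K|=|G:HM|\,|S|^m/|Y|.
\]
We apply \eqref{eq:claim}, Proposition \ref{prop:step3} and \eqref{eq:index} in turn:
\begin{align*}
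\beta(G|\theta)^3&\ge|G:HM|^3\Big(\frac{|S|^m}{c(Y)^{1/2}}\Big)^3|T|\,|S|^t\prod_{i=1}^t|O_i|\\
&\ge|G:HM|\,|S|^n\,(3|\Out(S)|)^m\,|T|\prod_{i=1}^t|O_i|\\
&\ge|G:HM|\,|M:N|\,|H:K|=|G:N|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rel}}]
Propositions \ref{prop:step2} and \ref{prop:step4} prove the theorem when $G/N$ is basic. The general case follows from Proposition \ref{prop:step1} and \eqref{eq:chain}. For the last assertion, take $\theta$ of degree $b(N)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Let $R=\Rad(G)$, so that $\Fit(R)=\Fit(G)$. Since $R$ is solvable, $|R:\Fit(R)|\le b(R)^3$ by \cite{MW}. By Theorem \ref{th:rel},
\[
b(G)^3\ge b(R)^3|G:R|\ge|R:\Fit(G)|\,|G:R|=|G:\Fit(G)|.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:mixed}}]
By \cite{Zha}, $|R:\Fit(G)|\le b(R)^2$. Together with Theorem \ref{th:rel}, this gives $(i)$.

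For $(ii)$, consider first a basic quotient $G/N$ with minimal normal subgroup $M/N\cong S^n$. Lemma \ref{lem:perm}$(i)$ gives $|G:N|\le(3|\Aut(S)|)^n$. So for every $\theta\in\Irr(N)$, Lemma \ref{lem:k}$(iv)$ gives
\[
\beta(G|\theta)^2\ge\beta(M|\theta)^2\ge\Big(\frac{|S|}{k(S)}\Big)^n\ge\frac{|G:N|}{(3k(S)|\Out(S)|)^n}.
\]
For an arbitrary group $G$, apply this estimate to each factor in \eqref{eq:chain}, with $N=R$ and $\theta(1)=b(R)$. We obtain
\[
b(G)^2\prod_S3k(S)|\Out(S)|\ge b(R)^2|G:R|\ge|G:\Fit(G)|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, New York, 1985.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CHMN} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279} (2015), 1067--1080.

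\bibitem{Dix} J. D. Dixon, The Fitting subgroup of a linear solvable group, \emph{J. Austral. Math. Soc.} \textbf{7} (1967), 417--424.

\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3023--3070.

\bibitem{Gal} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} \textbf{133} (2015), 251--260.

\bibitem{Glu} D. Gluck, The largest irreducible character degree of a finite group, \emph{Canad. J. Math.} \textbf{37} (1985), 442--451.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, On the commuting probability in finite groups, \emph{J. Algebra} \textbf{300} (2006), 509--528.

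\bibitem{Isa} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LS} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} (3) \textbf{63} (1991), 266--314.

\bibitem{Lub} F. L\"ubeck, Character degrees and their multiplicities for some groups of Lie type of rank $<9$, online tables, RWTH Aachen.

\bibitem{Mac} I. G. Macdonald, Numbers of conjugacy classes in some finite classical groups, \emph{Bull. Austral. Math. Soc.} \textbf{23} (1981), 23--48.

\bibitem{MW} A. Moret\'o and T. R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

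\bibitem{Ser} \'A. Seress, The minimal base size of primitive solvable permutation groups, \emph{J. London Math. Soc.} (2) \textbf{53} (1996), 243--255.

\bibitem{SF} W. A. Simpson and J. S. Frame, The character tables for $\SL(3,q)$, $\mathrm{SU}(3,q^2)$, $\mathrm{PSL}(3,q)$, $\mathrm{PSU}(3,q^2)$, \emph{Canad. J. Math.} \textbf{25} (1973), 486--494.

\bibitem{TV} H. P. Tong-Viet, Huppert's conjecture for finite simple exceptional groups of Lie type, arXiv:2405.07422.

\bibitem{Zha} B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

\end{thebibliography}

\end{document}
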